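\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\def\R{\mathbb{R}}
\def\H{\mathcal{H}}
\def\W{\mathcal{W}}
\def\G{\mathcal{G}}
\def\K{\mathcal{K}}
\def\St{\mathcal{S}}
\def\D{\mathcal{D}}
\def\BB{\mathbb{B}}
\def\At{\mathfrak{A}}
\def\E{\mathfrak{E}}
\def\HH{\mathrm{H}}
\def\J{\mathsf{J}}
\def\n{\boldsymbol{n}}
\def\one{\mathbf{1}}
\def\d{\,\mathrm{d}}
\def\e{\mathrm{e}}
\def\eps{\varepsilon}
\def\pt{\partial_t}
\def\ptt{\partial_{tt}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\title[The quintic equation of viscoelasticity]
{Exponential attractors for the quintic\\ equation of viscoelasticity}
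\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation
$$\ptt u-h(0)\Delta u-\int_0^\infty h'(s)\Delta u(t-s)\d s+f(u)=g$$
on a smooth bounded domain of $\R^3$, where memory is the only source of
dissipation. Exponential attractors were known to exist when $f$ grows at
most cubically and the kernel $\mu=-h'$ is not too flat. We reach the
energy-critical quintic growth, for every kernel that obeys the standard
decay condition and is not a step function. Step functions must be
excluded: in a ball, they admit no compact attracting set. Global
well-posedness is part of the result. Since the usual Strichartz estimates
fail in the history space, we use norms in which time is measured first.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
The stress in a viscoelastic solid depends on the past of the strain, and
this dependence damps the motion even in the absence of friction. Given a
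smooth bounded domain $\Omega\subset\R^3$, the standard semilinear model is
\begin{equation}\label{EQ}
\ptt u-h(0)\Delta u-\int_0^\infty h'(s)\Delta u(t-s)\d s+f(u)=g,
\qquad u_{|\partial\Omega}=0,
\end{equation}
where $u$ is prescribed for $t\le0$, $g\in L^2(\Omega)$, and
$h(s)=1+\int_s^\infty\mu(y)\d y$. The kernel $\mu\not\equiv0$ is
nonincreasing, summable and piecewise absolutely continuous on $\R^+$, and
it may blow up at zero. Its jumps, of sizes $\mu_n$, are located at an
increasing sequence $s_n$, which is empty, finite or divergent. We require
\begin{equation}\label{NEC}
\mu(t+s)\le\Theta\e^{-\delta t}\mu(s),\quad\forall t,s>0,
\end{equation}
for some $\Theta\ge1$ and $\delta>0$. Without \eqref{NEC}, not even the
linear equation is uniformly stable \cite{CP}. We call $\mu$ a
\emph{step function} if $\mu'=0$ almost everywhere.

The nonlinearity $f\in C^2(\R)$, with $f(0)=0$, is subject to
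\begin{align}
\label{F1}
\lim_{|u|\to\infty}\frac{f''(u)}{u^3}&=20\alpha\quad\text{for some }\alpha\in\R,\\
\label{F2}
\liminf_{|u|\to\infty}\frac{f(u)}u&>-\lambda_1,
\end{align}
where $\lambda_1\le\lambda_2\le\cdots$ are the Dirichlet eigenvalues of
$-\Delta$. Thus $f(u)=\alpha u^5+o(|u|^5)$ with $\alpha\ge0$. Condition
\eqref{F1} holds with $\alpha=0$ whenever $|f''(u)|\le C(1+|u|^{p-2})$ with
$p<5$. Both conditions hold for quintic polynomials with positive leading
coefficient.

Our concern is the existence of an \emph{exponential attractor}
\cite{EFNT,EMZ} for the semigroup $S(t)$ generated by \eqref{EQ} on the
history space $\H$ of Dafermos \cite{DAF}. This is a compact, positively
invariant set $\E\subset\H$ of finite fractal dimension such that, for some
$\omega>0$ and some nondecreasing function $Q$,
$$\dist_\H(S(t)z,\E)\le Q(\|z\|_\H)\e^{-\omega t},\quad\forall z\in\H,\ t\ge0.$$

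For nonlinearities with $|f''(u)|\le C(1+|u|)$, global attractors were
obtained in \cite{CoP,GMPZ}. Under the same cubic restriction, Danese,
Geredeli and Pata \cite{DGP} constructed an exponential attractor when
$\mu'<0$ almost everywhere. They also observed that it is enough for the
flatness rate
$$\mathbb F=\int_{\{\mu'=0\}}\mu(s)\d s\Big/\int_0^\infty\mu(s)\d s$$
to be at most $1/2$. Time-dependent kernels, again with cubic $f$, are
treated in \cite{LY}. The linear equation is exponentially stable as soon
as $\mathbb F<1$, that is, as soon as $\mu$ is not a step function
\cite{P1,P2}. Faster growth can be handled if nonlinear friction is added
\cite{GUO}, but for \eqref{EQ} itself we know of no well-posedness result
beyond the cubic case.

Here we extend the theorem of \cite{DGP} to all $f$ satisfying
\eqref{F1}--\eqref{F2} and to the whole range $\mathbb F<1$. We also show
that it fails for $\mathbb F=1$, for instance in a ball.

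For the wave equation without memory, the quintic exponent was reached by
Burq, Lebeau and Planchon \cite{BLP}, and the attractors of the weakly
damped equation were built by Kalantarov, Savostianov and Zelik \cite{KSZ}.
These works rest on Strichartz estimates and on the Morawetz identity. With
memory, the initial history leaves in the solution a component that does
not propagate and is no better than $H^1$ in space (see \eqref{DEC} below).
The usual Strichartz norms are therefore infinite in general, and the Morawetz
multiplier produces terms that the energy does not control. A related
difficulty arises with forces in $H^{-1}$; see \cite{MLS} for the subquintic
damped equation on $\R^3$.

We work instead with reversed norms $L^6_xB_t$, where $B$ is an algebra of
functions of time. Reversed estimates for the wave equation are due to
Beceanu and Goldberg \cite{BeG} on $\R^3$, and their link with spectral
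cluster bounds is well known \cite{SS,SSWZ}. We derive ours from the cluster
bounds of Smith and Sogge \cite{SS}, through a continuity estimate for the
Dirichlet resolvent. This estimate complements the uniform resolvent bound
of Cuenin \cite{CUE}, and it says that a wave cannot refocus in a short
time. Blow-up is then excluded by counting concentration bubbles. The count
borrows the profile method of Bahouri and G\'erard \cite{BaG}, and the idea
of Tao \cite{TAO} that the nonlinearity cannot feed a bubble from afar.

\subsection*{Outline of the paper}
The setting is fixed in Sec.~\ref{SecSET} and the results are stated in
Sec.~\ref{SecRES}. The resolvent estimate is proved in Sec.~\ref{SecR} and
applied to the linear equation in Sec.~\ref{SecLIN}. We construct the
semigroup in Sec.~\ref{SecGWP} and its exponential attractor in
Sec.~\ref{SecEXP}. Step functions are discussed in Sec.~\ref{SecSTEP}.

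\section{Functional Setting and Notation}\label{SecSET}

\subsection{Notation}
Let $A=-\Delta$ with Dirichlet conditions, and let
$\HH^\sigma=\mathrm{dom}(A^{\sigma/2})$, with norm $\|\cdot\|_\sigma$. The
index is dropped when $\sigma=0$. We write $\|\cdot\|_{p\to q}$ for the norm
of an operator from $L^p$ to $L^q$, and $\BB_V(r)$ for the closed $r$-ball of
a space $V$. The symbols $C$ and $Q$ stand for generic constants and generic
nondecreasing functions. Finally,
$$\kappa=\int_0^\infty\mu(s)\d s,\qquad c=\sqrt{1+\kappa}.$$

\subsection{Memory spaces}
For $\imath=0,1$ we set
$$\H^\imath=\HH^{\imath+1}\times\HH^\imath\times L^2_\mu(\R^+;\HH^{\imath+1}),
\qquad\H=\H^0.$$
Given $z_0=(u_0,v_0,\eta_0)\in\H$, we put $u(-s)=u_0-\eta_0(s)$ for $s>0$,
and we associate with $u$ the trajectory
$$z(t)=(u(t),\pt u(t),\eta^t),\qquad\eta^t(s)=u(t)-u(t-s),\qquad z(0)=z_0.$$
The history variable of \cite{DGP} is $A\eta$, which gives isometric spaces.
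Equation \eqref{EQ} is the case $F=g-f(u)$ of
\begin{equation}\label{LIN}
\ptt u+c^2Au-Am=F,\qquad m(t)=\int_0^\infty\mu(s)u(t-s)\d s.
\end{equation}
For $F\in L^1(0,T;\HH^{-1})$, equation \eqref{LIN} determines each Fourier
coefficient of $u$ uniquely. For $F=0$ it generates a contraction semigroup
$S_0(t)$ on $\H$. For $F\in L^1(0,T;L^2)$ we have the standard inequality
(see \cite{CP,P1})
\begin{equation}\label{ENL}
\frac12\|z(t)\|_\H^2+\int_0^t\D\le\frac12\|z_0\|_\H^2+\int_0^t\langle F,\pt u\rangle,
\qquad\D(t)=-\frac12\int_0^\infty\mu'(s)\|\eta^t(s)\|_1^2\d s.
\end{equation}
We denote by $\W\subset\H^1$ the space of triplets with $\eta(0)=0$ and
$$\|(u,v,\eta)\|_\W=\|u\|_2+\|v\|_1+\sup_s\|\eta(s)\|_2+\esssup_s\|\eta'(s)\|_1<\infty.$$
By the Arzel\`a--Ascoli theorem, closed balls of $\W$ are compact in $\H$.

\subsection{Space-time norms}
For a function $v$ of time, let
$$|v|_B=\|v\|_{L^\infty(\R)}+\sup_{h>0}h^{-1/2}\|v(\cdot+h)-v\|_{L^2(\R)}.$$
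This norm is invariant under translations and dilations. It is not increased
by convolution with a probability measure, and it is controlled by the
supremum plus the total variation. In particular $|\one_I|_B\le3$ for every
interval $I$. Moreover, if $\Phi(0)=0$,
\begin{equation}\label{ALG}
|vw|_B\le|v|_B|w|_B,\qquad
|\Phi(v)|_B\le|v|_B\sup_{|s|\le\|v\|_{L^\infty}}|\Phi'(s)|,
\end{equation}
and, for $N$ bounded away from zero,
\begin{equation}\label{INT}
|\one_{[0,1]}v|_B\le CN^{1/2}\|v\|_{L^2(0,1)}+CN^{-1/2}\|v'\|_{L^2(0,1)}.
\end{equation}
Let $L^qB(I)$ be the space normed by
$\big\|\,|\one_Iv(\cdot,x)|_B\big\|_{L^q(\Omega)}$. Solutions and forces will
be measured in
$$X(I)=L^6B(I),\qquad Y(I)=L^{6/5}B(I)+L^1(I;L^2).$$
Up to a factor $3$, these norms decrease under restriction, and they are
subadditive in $I$. For $v\in X(I)$ and $\Lambda\ge1$ we set
$$v_*(x)=\esssup_{t\in I}|v(t,x)|,\qquad
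\rho_\Lambda(v)=\|(v_*-\Lambda/2)_+\|_{L^6}.$$
Note that $\rho_\Lambda$ is $1$-Lipschitz on $X(I)$, and that
$\rho_\Lambda(v)\to0$ as $\Lambda\to\infty$.

\subsection{Spectral tools}
Smith and Sogge \cite{SS} proved that, for $k\ge1$,
\begin{equation}\label{SS}
\|\one_{[k-1,k)}(\sqrt A)\|_{2\to q}\le Ck^{1-3/q},\qquad5\le q\le\infty.
\end{equation}
Let $P_N=\varphi(\sqrt A/N)$, $N\in2^{\mathbb Z}$, be a Littlewood--Paley
partition of the identity, with $\varphi\in C_c^\infty(1/2,2)$ nonnegative.
Only $N\ge\sqrt{\lambda_1}/2$ occur. By finite speed of propagation for
$\cos(t\sqrt A)$ and \eqref{SS}, the kernel of $P_N$ satisfies the well-known
bound
\begin{equation}\label{KER}
|P_N(x,y)|\le CN^3(1+N|x-y|)^{-4}.
\end{equation}
The same is true for any other $\varphi\in C_c^\infty(0,\infty)$. Hence $P_N$
maps $L^p$ to $L^q$, and $L^pB$ to $L^qB$, with norm at most $CN^{3/p-3/q}$
for $p\le q$.

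\begin{lemma}\label{SUM}
Let $d\in\{3,4\}$ and $q=11/2$. If $0\le h_N\le\eps N^{1/2}$ and
$\|h_N\|_{L^q}\le N^{1/2-d/q}b_N$ on some measure space, then
$\|\sum h_N\|_{L^{2d}}^{2d}\le C\eps^{2d-q}\sum b_N^q$.
\end{lemma}

\begin{proof}
The function $H=\sup_NN^{d/q-1/2}h_N$ satisfies $\int H^q\le\sum b_N^q$, and
$$\sum h_N\le\sum\min\{\eps N^{1/2},HN^{1/2-d/q}\}\le C\eps^{1-q/(2d)}H^{q/(2d)}.\qedhere$$
\end{proof}

\section{Statement of the Results}\label{SecRES}

\noindent
By a \emph{solution} on $[0,T]$ we mean a trajectory $z\in C([0,T];\H)$ such
that $u\in X([0,T])$ and \eqref{LIN} holds in the sense of distributions with
$F=g-f(u)$. The energy is
$$\mathcal E(z)=\frac12\|z\|_\H^2+\int_\Omega\int_0^{u(x)}f(s)\d s\d x-\langle g,u\rangle.$$
The assumptions of the Introduction are in force throughout.

\begin{theorem}\label{GWP}
Every $z_0\in\H$ gives rise to a unique global solution $z(t)=S(t)z_0$. For
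every $T>0$, the map $z_0\mapsto(u,z)$ is locally Lipschitz from $\H$ to
$X([0,T])\times C([0,T];\H)$. Moreover,
\begin{equation}\label{EN}
\mathcal E(z(t))+\int_0^t\D\le\mathcal E(z_0).
\end{equation}
\end{theorem}

\begin{theorem}\label{MAIN}
If $\mu$ is not a step function, then $S(t)$ has an exponential attractor
$\E$, which is bounded in $\W$ and hence in $\H^1$.
\end{theorem}

\begin{theorem}\label{STEP}
If $\mu$ is a step function and $\sqrt{\lambda_{j+1}}-\sqrt{\lambda_j}\to0$,
then no compact subset of $\H$ attracts all bounded sets.
\end{theorem}

\subsection*{Further remarks}

\noindent
{\bf I.} When $f$ is at most cubic, finite energy solutions are unique. Thus
$S(t)$ is then the semigroup of \cite{DGP}, and Theorem~\ref{MAIN} contains
the result proved there for \eqref{EQ} in the history space.

\smallskip\noindent
{\bf II.} The gap condition in Theorem~\ref{STEP} follows from the two-term
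Weyl law. This law holds whenever the periodic billiard trajectories have
measure zero \cite{IVR}, as they do in a ball. In such domains, and for each
admissible $f$ and $g$, \emph{an exponential attractor exists if and only if
$\mu$ is not a step function}. We do not know whether the gap condition can
be dropped.

\smallskip\noindent
{\bf III.} Uniqueness is asserted within the class $X$, which plays the role
of the Shatah--Struwe class in \cite{BLP,KSZ}. We do not treat quintic terms
for which the limit in \eqref{F1} fails to exist, nor the minimal state
formulation, also considered in \cite{DGP}.

\section{A Resolvent Estimate}\label{SecR}

\noindent
In this section $\zeta\in\mathbb C$, and
$$\gamma=\re\zeta\ge1,\qquad\varrho=|\zeta|,\qquad
R=R(\zeta)=(\zeta^2+A)^{-1},\qquad\varsigma=\frac3p-\frac3q.$$

\begin{proposition}\label{RES}
Let $1\le p<5/4$ and $5<q\le\infty$. There exist $\theta>0$ and $C>0$ such
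that, for $0\le t\le\varrho$,
$$\|R(\zeta+t)-R(\zeta)\|_{p\to q}\le C\varrho^{\varsigma-2}
\Big[\gamma^{-\theta}+\Big(\frac{\gamma+t}\varrho\Big)^\theta\Big].$$
\end{proposition}

For $\xi\ge0$, the quantity $|\zeta^2+\xi^2|$ is comparable to
$(\varrho+\xi)(\gamma+|\xi-|\im\zeta||)$. Therefore
\begin{equation}\label{R1}
\|A^{i/2}R\|_{2\to2}\le C\varrho^{i-1}\gamma^{-1},\qquad i=0,1,2.
\end{equation}
Summing \eqref{SS} and its dual over $k$, we find for $p\le5/4$ and $q\ge5$
\begin{equation}\label{R2}
\|R\|_{1\to2}\le C\gamma^{-1/2},\qquad
\|R^j\|_{p\to q}\le C\varrho^{\varsigma-1-j}\gamma^{1-j},\quad j=2,3.
\end{equation}
The point is to improve the last bound.

\begin{lemma}\label{KEY}
With $\beta=\gamma^{-1}+\gamma/\varrho$, we have
$\|R^3\|_{1\to\infty}\le C\beta^{1/24}\varrho^{-1}\gamma^{-2}$.
\end{lemma}

\begin{proof}
By \eqref{R2} we may suppose that $\beta$ is small. Let
$w_j^x(y)=w_j^y(x)$ be the kernel of $R^j$. By \eqref{R1}--\eqref{R2},
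\begin{equation}\label{W1}
\begin{gathered}
\|w_1^x\|\le C\gamma^{-1/2},\qquad
\varrho\|w_2^x\|+\|\nabla w_2^x\|\le C\gamma^{-3/2},\\
\|w_3^x\|_2\le C\gamma^{-5/2},\qquad|w_2^x|\le C\gamma^{-1}.
\end{gathered}
\end{equation}

\emph{Step 1: commuting with a linear function.} Let $e$ be a unit vector and
$l(y)=e\cdot(y-x)$. The operator $R\partial_e$ is bounded on $L^2$ by
$C/\gamma$, and $lR\psi=R(l\psi)-2R\partial_eR\psi$. Letting $\psi$ tend to
the Dirac mass at $x$, we get
\begin{equation}\label{W2}
lw_1^x=-2R\partial_ew_1^x,\qquad
lw_2^x=-2R^2\partial_ew_1^x-2R\partial_ew_2^x.
\end{equation}
As $e$ is arbitrary, \eqref{R1} and \eqref{W1} give
\begin{equation}\label{W3}
\big\||\cdot-x|\,w_1^x\big\|\le C\gamma^{-3/2},\qquad
\big\||\cdot-x|\,\nabla w_2^x\big\|\le C\gamma^{-5/2}.
\end{equation}

\emph{Step 2: a tangential derivative of the kernel.} Let $\n$ be a smooth
extension to $\overline\Omega$ of the unit normal. The vector field
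$Z=(e-(e\cdot\n)\n)\cdot\nabla$ is tangent to $\partial\Omega$. We evaluate
the second identity in \eqref{W2} at $y$ and replace $\partial_e$ by $Z$.
Since $|e\cdot\n|\le|e\cdot\n(y)|+C|\cdot-y|$, the bounds \eqref{W1} and
\eqref{W3} yield
$$l(y)w_2^x(y)=2\int w_1^xZw_2^y-2\int w_1^yZw_2^x
+O\big(\gamma^{-2}|e\cdot\n(y)|+\gamma^{-3}\big).$$
Now $w_1=(\zeta^2-\Delta)w_2$ and $Zw_2\in H_0^1$. An integration by parts,
which produces no boundary terms, gives
$$\Big|\int w_1^xZw_2^y+\int w_1^yZw_2^x\Big|
\le C\int\big(\varrho^2|w_2^x||w_2^y|+|\nabla w_2^x||\nabla w_2^y|\big)
\le C\gamma^{-3}.$$
Moreover $Zw_3^x\in\HH^2$ and
$(\zeta^2-\Delta)Zw_3^x=Zw_2^x+[Z,\Delta]w_3^x$, where the commutator has
order two. Hence
$$Zw_3^x(y)=\int w_1^yZw_2^x+O(\gamma^{-3}).$$
Together, the last three formulas show that
\begin{equation}\label{W4}
|Zw_3^x(y)|\le C\gamma^{-2}\big(\gamma|e\cdot(y-x)|+|e\cdot\n(y)|+\gamma^{-1}\big).
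\end{equation}

\emph{Step 3: a large value would spread along a tube.} Put
$M=\varrho^{-1}\gamma^{-2}$ and $w=w_3^x$. From \eqref{R2} and
$Aw=w_2^x-\zeta^2w$ we get $\|w\|_{L^6}\le C\varrho^{-1/2}M$ and
$\|w\|_{W^{2,6}}\le C\varrho^{3/2}M$. By the Gagliardo--Nirenberg inequality,
$w$, extended by zero, is Lipschitz on $\R^3$ with constant $C\varrho M$.

Let $|w(y_0)|=\eps M$. As the dimension is three, we can take $e$ orthogonal
to both $y_0-x$ and $\n(y_0)$. Let $y(s)$ be the integral curve of $Z$ issuing
from $y_0$, for $0\le s\le s_0=\beta^{-1/3}/\varrho$. We have $y'(0)=e$, and
$s_0$ is small because $\varrho\ge4\beta^{-2}$. So the curve is almost a
segment, and it stays in $\Omega$. By \eqref{W4},
$$|w(y(s))-w(y_0)|\le C\gamma^{-2}(\gamma s_0^2+\gamma^{-1}s_0)\le C\beta^{1/3}M.$$
Thus either $\eps\le C\beta^{1/3}$, or $|w|\ge\eps M/4$ on a tube of length
$s_0$ and radius $\eps/(C\varrho)$. In the second case the $L^6$ bound gives
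$\eps^8\beta^{-1/3}\le C$. In both cases $\eps\le C\beta^{1/24}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{RES}]
Interpolating Lemma~\ref{KEY} with \eqref{R2}, we find $\theta\in(0,1)$ such
that $\|R^3\|_{p\to q}\le C\beta^\theta\varrho^{\varsigma-4}\gamma^{-2}$.
Recall that $\partial_\zeta R^j=-2j\zeta R^{j+1}$, and note that $|\zeta+t|$
is comparable to $\varrho$ for $0\le t\le\varrho$. We integrate from $\zeta$
to $\zeta+\varrho$ and bound $R^2(\zeta+\varrho)$ by \eqref{R2}. This gives
$$\|R^2(\zeta)\|_{p\to q}\le C\varrho^{\varsigma-3}\gamma^{-1}
\big[\gamma^{-\theta}+(\gamma/\varrho)^\theta\big].$$
A second integration, from $\zeta$ to $\zeta+t$, proves the claim.
\end{proof}

\section{The Linear Equation}\label{SecLIN}

\noindent
Let $\G F$ be the solution of \eqref{LIN} that vanishes before the force
starts to act. Then $\G F=\Sigma*F$, where $\Sigma(t)v$ is the solution with
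data $(0,v,0)$ and no force, extended by zero to $t<0$. The Laplace transform
of $\Sigma$ is
$$(\lambda^2+a(\lambda)A)^{-1}=a(\lambda)^{-1}R(\zeta(\lambda)),$$
where
$$a(\lambda)=c^2-\int_0^\infty\mu(s)\e^{-\lambda s}\d s,\qquad
\zeta(\lambda)=\frac\lambda{\sqrt{a(\lambda)}}.$$
For $\re\lambda>0$ we have $\re a\ge1$ and $|a|\le1+2\kappa$. As $\mu$ is
nonincreasing, $\im a\cdot\im\lambda\ge0$. It follows that
$\cos(\arg\lambda-\frac12\arg a)\ge2^{-1/2}\cos(\arg\lambda)$, whence
\begin{equation}\label{ZETA}
C^{-1}|\lambda|\le|\zeta(\lambda)|\le|\lambda|,\qquad
\re\zeta(\lambda)\ge C^{-1}\re\lambda.
\end{equation}
The function $1/a$ is the Laplace transform of
$\J=c^{-2}\sum_{k\ge0}(c^{-2}\mu)^{*k}$. This is a probability measure on
$[0,\infty)$, equal to $c^{-2}$ times the Dirac mass plus a summable function.
The equation can thus be written as
\begin{equation}\label{ELL}
\G F=A^{-1}\J*(F-\ptt\G F).
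\end{equation}

Let $\ell$ be the first component of $S_0(t)z_0$. The initial history enters
through
$$m_0(t)=\one_{\{t\ge0\}}\int_0^\infty\mu(t+s)(u_0-\eta_0(s))\d s.$$
By the monotonicity of $\mu$, the total variation of $m_0:\R\to\HH^1$ is at
most $C\|z_0\|_\H$. For $t>0$ we have $\ell=\Sigma v_0+\Sigma'u_0+\G Am_0$,
and so by \eqref{ELL}
\begin{equation}\label{DEC}
\ell=\ell^w+\J*m_0,\qquad
\ell^w=\Sigma v_0+\Sigma'u_0-\J*\int\Sigma'(\cdot-s)\d m_0(s).
\end{equation}
For $z_0=(u_0,0,0)$, the term $\J*m_0$ is a scalar function of time multiplied
by $u_0$, and has no more integrability in space than $u_0$.

\begin{proposition}\label{STR}
Let $I=[0,\tau]$ with $\tau\le1$. For $z_0\in\H$ and $F\in Y(I)$, the
trajectory of \eqref{LIN} belongs to $C(I;\H)$, and
\begin{equation}\label{S1}
\|u\|_{X(I)}+\sup_I\|z\|_\H\le C\|z_0\|_\H+C\|F\|_{Y(I)}.
\end{equation}
Moreover, for $q\in\{11/2,\infty\}$,
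\begin{equation}\label{S2}
\|P_N\ell\|_{L^qB(I)}\le CN^{1/2-3/q}\|P_Nz_0\|_\H,\qquad
\|\ell^w\|_{L^8(I\times\Omega)}\le C\|z_0\|_\H.
\end{equation}
\end{proposition}

\begin{proof}
We may take $I=[0,1]$. Let $p\in\{1,11/9\}$ and $q\in\{11/2,\infty\}$. These
two sets of exponents are conjugate. We write $L^qL^2$ for
$L^q(\Omega;L^2(I))$, and $\mathcal ZF$ for the trajectory of $\G F$.

\emph{Step 1: square function estimates.} Here $P_N$ may be built on any real
$\varphi\in C^\infty_c(0,\infty)$. By \eqref{ZETA} we can fix $\sigma$ such
that $\re\zeta\ge1$ on the line $\re\lambda=\sigma$. On this line,
$$\|P_NR(\zeta)\|_{p\to q}\le CN^\varsigma(N+|\lambda|)^{-2}.$$
Indeed, if $|\zeta^2+\xi^2|\ge C^{-1}(N+|\zeta|)^2$ on the spectral support of
$P_N$, this follows from \eqref{KER} by factoring through $L^2$. That covers
$|\zeta|\ll N$ and $|\zeta|\gg N$, as well as $\zeta+|\zeta|$ in place of
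$\zeta$. Proposition~\ref{RES} with $t=|\zeta|$ settles the remaining range.
The Plancherel and Minkowski inequalities now give
\begin{equation}\label{A1}
\|\pt^iP_N\G F\|_{L^qL^2}\le CN^{\varsigma-2+i}\|F\|_{L^pL^2},\qquad i=0,1,2.
\end{equation}
By \eqref{ENL},
$\|P_N\mathcal ZF(t)\|_\H^2\le2\int_0^t\langle F,\pt P_N^2\G F\rangle$. Thus
\eqref{A1} with $q=p'$ yields
\begin{equation}\label{A2}
\sup_I\|P_N\mathcal ZF\|_\H\le CN^{3/p-2}\|F\|_{L^pL^2}.
\end{equation}
Since $\Sigma(t)$ is selfadjoint, we get by duality
\begin{equation}\label{A3}
\|\pt^iP_N\Sigma v\|_{L^qL^2}\le CN^{i-3/q}\|v\|
\end{equation}
for $i=0,1$. The case $i=2$ follows from the equation.

\emph{Step 2: the initial data.} Let $w=\Sigma P_Nv$ and $b=\|P_Nv\|$, or else
$w=\Sigma'P_Nv$ and $b=\|P_Nv\|_1$. From \eqref{A3}, \eqref{INT} and
interpolation in time,
$$\|w\|_{L^qB(I)}\le CN^{1/2-3/q}b,\qquad
\|w\|_{L^q(I\times\Omega)}\le CN^{1/2-4/q}b.$$
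By \eqref{DEC}, the same bounds hold for $P_N\ell^w$ with
$b=\|P_Nz_0\|_\H$. The first one also holds for $P_N\J*m_0$, because
$P_Nm_0$ has total variation at most $CN^{1/2-3/q}b$ in $L^q$. As
$\sum\|P_Nz_0\|_\H^2\le\|z_0\|_\H^2$, Lemma~\ref{SUM} proves \eqref{S2}, and
\eqref{S1} for $F=0$. Forces in $L^1(I;L^2)$ are handled by superposition.

\emph{Step 3: one frequency of the force.} We claim that
\begin{equation}\label{A4}
N^{3/q-1/2}\|P_N\G F\|_{L^qB(I)}+\sup_I\|P_N\mathcal ZF\|_\H
\le CN^{3/p-5/2}\|F\|_{L^pB(I)}.
\end{equation}
Extend $F$ by zero, normalize $\|F\|_{L^pB(I)}=1$, and set
$F_N(t)=N\int_0^{1/N}F(t-s)\d s$. Then
$$\|F-F_N\|_{L^pL^2}\le N^{-1/2},\qquad\|\pt F_N\|_{L^pL^2}\le N^{1/2}.$$
The contribution of $F-F_N$ is bounded by \eqref{A1}, \eqref{INT} and
\eqref{A2}. For the other part, \eqref{ELL} gives
$$P_N\G F_N=A^{-1}P_N\J*F_N-\J*\pt A^{-1}P_N\G(\pt F_N).$$
Observe that $N^2A^{-1}P_N$ is a multiplier of the same kind as $P_N$. By
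\eqref{KER}, the first term is $O(N^{\varsigma-2})$ in $L^qB(I)$ and
$O(N^{3/p-5/2})$ in $L^\infty(I;\HH^1)$. The second term obeys the same two
bounds, by \eqref{A1} with \eqref{INT}, and by \eqref{A2}. The velocity
$P_N\G(\pt F_N)$ is $O(N^{3/p-5/2})$ in $L^\infty(I;L^2)$ by \eqref{A2}.
Finally, the history component is controlled by the supremum of the
$\HH^1$ norm. This proves \eqref{A4}.

\emph{Step 4: summation.} Let $G(x)=|\one_IF(\cdot,x)|_B$, with
$\|G\|_{L^{6/5}}=1$. We apply \eqref{A4} with $p=1$ to
$F\one_{\{G>N^{5/2}\}}$, and with $p=11/9$ to the remainder. The left-hand
side of \eqref{A4} is then at most $C(b_N'+b_N'')$, where
$$b_N'=N^{1/2}\int_{\{G>N^{5/2}\}}G,\qquad
(b_N'')^{11/9}=N^{-1/18}\int_{\{G\le N^{5/2}\}}G^{11/9}.$$
Summing geometric series under the integrals, we see that $\sum b_N'$ and
$\sum(b_N'')^{11/9}$ are bounded by $C\int G^{6/5}=C$. In particular
$b_N'+b_N''$ is square summable. Hence $\sum P_N\mathcal ZF$ converges in
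$C(I;\H)$, and Lemma~\ref{SUM} bounds $\G F$ in $X(I)$.
\end{proof}

\section{The Solution Semigroup: Proof of Theorem \ref{GWP}}\label{SecGWP}

\subsection{Local theory}
Fix a smooth cutoff $\chi$, equal to $1$ on $[-1,1]$ and supported in
$[-2,2]$. For $\Lambda\ge1$ write $f=f_\Lambda+f^\Lambda$, where
$f_\Lambda''(s)=\chi(s/\Lambda)f''(s)$ and $f^\Lambda=0$ on
$[-\Lambda,\Lambda]$. Then $f_\Lambda$ is globally Lipschitz, and
$$|f_\Lambda'(s)|\le C\Lambda^2(1+s^2),\qquad
|(f^\Lambda)''(s)|\le C|s|^3\one_{\{|s|>\Lambda\}}.$$
Let $u,v\in\BB_{X(I)}(M)$, and put $w=\max\{u_*,v_*\}$. By \eqref{ALG}, at
each point $x$ (with all functions cut off to $I$),
$$|f^\Lambda(u)-f^\Lambda(v)|_B\le Cw^3\one_{\{w>\Lambda\}}(|u|_B+|v|_B)|u-v|_B.$$
The H\"older inequality therefore gives
\begin{align}
\label{N1}
\|f_\Lambda(u)-f_\Lambda(v)\|_{Y(I)}&\le Q(M)|I|\Lambda^2\|u-v\|_{X(I)},\\
\label{N2}
\|f^\Lambda(u)-f^\Lambda(v)\|_{Y(I)}&\le
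Q(M)\big(\rho_\Lambda(u)+\rho_\Lambda(v)\big)^3\|u-v\|_{X(I)}.
\end{align}
Two solutions with the same data thus coincide: take $\Lambda$ large, and use
\eqref{S1} on successive short intervals.

\begin{lemma}\label{STAB}
For every $M$ there is $\eps(M)>0$ with the following property. Let
$\tilde z$ be a solution on $I=[0,T]$ with $g$ replaced by $g+F$, where
$F\in Y(I)$. Assume that $\|\tilde u\|_{X(I)}\le M$ and
$\rho_\Lambda(\tilde u)\le\eps(M)$. There is $C_1=Q(M+T\Lambda^2)$ such that,
if
$$d=\|z_0-\tilde z(0)\|_\H+\|F\|_{Y(I)}\le1/C_1,$$
then the solution $z$ with data $z_0$ exists on $I$, and
$\|u-\tilde u\|_{X(I)}+\sup_I\|z-\tilde z\|_\H\le C_1d$.
\end{lemma}

\begin{proof}
The difference $w=u-\tilde u$ must solve \eqref{LIN} with force
$f(\tilde u)-f(\tilde u+w)-F$. On an interval of length at most
$\eps/\Lambda^2$, and for $\eps=\eps(M)$ and $d$ small, \eqref{S1} and
\eqref{N1}--\eqref{N2} make this a contraction on a ball of $X$ of radius
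$Cd$. We repeat the argument $\lceil T\Lambda^2/\eps\rceil$ times.
\end{proof}

We draw three consequences. First, we may take $\tilde u=\ell$ and
$F=f(\ell)-g$. Thus for every $E$ there is $\eps_E>0$ such that, if
$\|z_0\|_\H\le E$ and
\begin{equation}\label{LOC}
\tau\Lambda^2\le\eps_E,\qquad\rho_\Lambda(\ell)\le\eps_E\quad\text{on }[0,\tau]
\end{equation}
for some $\Lambda\ge1$, then the solution exists on $[0,\tau]$ and
$\|u\|_{X([0,\tau])}\le Q(E)$. Condition \eqref{LOC} can always be met, by
choosing first $\Lambda$ and then $\tau$.

Second, the solution depends on $z_0$ in a locally Lipschitz way on every
compact interval of existence.

Third, \eqref{EN} holds. Indeed, a solution $u$ solves the equation with
nonlinearity $f_\Lambda$ up to the force $-f^\Lambda(u)$, which tends to zero
in $Y$ as $\Lambda\to\infty$. Lemma~\ref{STAB} holds uniformly for the
nonlinearities $f_\Lambda$. Hence $z$ is the limit in $C([0,T];\H)$ of
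solutions of equations with Lipschitz nonlinearities. For these, the energy
inequality follows from \eqref{ENL}, and the Fatou lemma gives \eqref{EN}. By
\eqref{F2}, we deduce that
\begin{equation}\label{BND}
\sup_t\|z(t)\|_\H+\int\D\le Q(\|z_0\|_\H).
\end{equation}

It remains to exclude blow-up. \emph{In the rest of this section, $z$ is a
maximal solution on $[0,T^*)$ with $T^*<\infty$, and
$\|z(t)\|_\H\le E$ with $E\ge1$.} The function $m$ in \eqref{LIN} equals
$m_0$ plus the convolution of $\mu$ with a bounded function. So it extends
continuously to $[0,T^*]$, with values in $\HH^1$.

\subsection{Concentration profiles}
A \emph{frame} is a sequence $(t_n,x_n,r_n)$ with $x_n\in\Omega$ and
$r_n\to0^+$. We extend functions by zero outside $\Omega$, and rescale them by
$$v^\#(t,x)=r_n^{1/2}v(t_n+r_nt,x_n+r_nx).$$
This preserves the norms of $X$, $L^8_{t,x}$ and $\dot H^1\times L^2$. Along
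a subsequence, $\Omega_n=(\Omega-x_n)/r_n$ converges to a set $\Omega_\infty$,
which is either $\R^3$ or a half-space. The rescalings of a convergent
sequence of $\HH^1$ tend weakly to zero in $\dot H^1$.

We use the following facts about $\ptt-c^2\Delta$ on $\R^3$. Its retarded
inverse is
$$\G_0F(t,x)=\int_{\R^3}\frac{F(t-|x-y|/c,y)}{4\pi c^2|x-y|}\d y,$$
and it maps $L^1_tL^2_x$ to $L^8_{t,x}$ by the Strichartz estimate. Free waves
are bounded in $L^6_xL^\infty_t$ by their energy norm \cite[Theorem~3]{BeG}.
Finally, data of norm at most $2E$ in $\dot H^1\times L^2$ give rise to a
global solution of
\begin{equation}\label{NLW}
\ptt U-c^2\Delta U+\alpha U^5=0
\end{equation}
whose norm in $L^4_tL^{12}_x\cap L^8_{t,x}$ is at most $Q(E)$; see \cite{BaG}
and \cite[Theorem~1.1]{TAO}.

\begin{lemma}\label{PROF}
Let $I_n\subset[0,T^*)$ be compact intervals shrinking to a point, with
$\sup_n\|u\|_{X(I_n)}<\infty$. Let $\ell_n$ be the solution of \eqref{LIN}
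with $F=0$ whose trajectory agrees with $z$ at the left endpoint of $I_n$.
Take a frame with $t_n\in I_n$ and $r_n=O(|I_n|)$. Along a subsequence,
$(I_n-t_n)/r_n$ converges to an interval with nonempty interior $I$, and
$u^\#\to U$, $\ell_n^\#\to L$ in $L^2_{\rm loc}(I\times\R^3)$. With norms
taken on $I\times\Omega_\infty$,
$$\|U\|_{L^8}\le Q(E),\qquad\|L\|_{L^8}\le Q(E)\|U\|_{L^8},\qquad
\|U\|_{L^8}\le Q(E)\|L\|_{L^8}.$$
The function $Q$ does not depend on the bound for $\|u\|_{X(I_n)}$.
\end{lemma}

\begin{proof}
The limits exist by the energy bound and local compactness, and we may assume
convergence almost everywhere. They belong to $L^\infty_t\dot H^1$ and vanish
outside $\Omega_\infty$. If $\Omega_\infty$ is a half-space, we replace all
limits by their odd extensions.

\emph{Step 1: the equation for $U$.} The rescalings of $m$ and $g$ disappear
in the limit. Hence, by \eqref{F1}, $U$ solves \eqref{NLW} on $I\times\R^3$,
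and its energy norm is at most $2E$. By the Fatou lemma, $U_*\in L^6$.

Let $\tilde U$ be the global solution of \eqref{NLW} with the same data at
some $t_0\in I$. Since $\tilde U^5\in L^1_tL^2_x$, also $\tilde U_*\in L^6$.
The function $w=\esssup_{|t-t_0|\le\tau}|U-\tilde U|$ satisfies
$$w(x)\le C\int_{|x-y|\le c\tau}\frac{(U_*^4+\tilde U_*^4)(y)\,w(y)}{|x-y|}\d y.$$
We split $U_*^4+\tilde U_*^4$ into a bounded function and a small element of
$L^{3/2}$. The Hardy--Littlewood--Sobolev inequality then gives $w=0$ for
some $\tau>0$ independent of $t_0$. Thus $U=\tilde U$ on $I$, and the norm of
$U$ in $L^4_tL^{12}_x\cap L^8_{t,x}$ is at most $Q(E)$.

\emph{Step 2: the Duhamel term.} Set $F_n=-\alpha u^5\one_{I_n}$ and
$V_n=\G F_n$. For the function $f(s)-\alpha s^5$, the constant in \eqref{N2}
tends to zero as $\Lambda\to\infty$, by \eqref{F1}. Together with \eqref{N1},
this shows that $f(u)-\alpha u^5-g\to0$ in $Y(I_n)$. Hence
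$u-\ell_n-V_n\to0$ in $X(I_n)$.

The energy of $V_n$ is bounded uniformly on $\R$. So we may assume that
$V_n^\#\to V$ in $L^2_{\rm loc}(\R\times\R^3)$, where $V\in L^\infty_tL^6_x$
and $V=U-L$ on $I$. On bounded intervals of rescaled time, the memory term of
$V_n$ is an integral over an interval of vanishing length, and tends to zero
in $\HH^1$. Consequently
$$\ptt V-c^2\Delta V=F:=-\alpha U^5\one_I.$$
We claim that $V$ contains no incoming wave, namely
\begin{equation}\label{OUT}
V=\G_0F.
\end{equation}

\emph{Step 3: convergence of the resolvents.} Let $\sigma_n=|I_n|^{-1/2}$. For
$\omega\ne0$, put $\lambda=\sigma_n+i\omega/r_n$, $\zeta_n=\zeta(\lambda)$ and
$$T_n(\omega)=a(\lambda)^{-1}(r_n^2\zeta_n^2-\Delta_{\Omega_n})^{-1}.$$
We have $a(\lambda)\to c^2$, $r_n\zeta_n\to i\omega/c$ and, by \eqref{ZETA},
$\re\zeta_n\to\infty$. Norms from $L^{6/5}$ to $L^6$ of resolvents are
invariant under the rescaling. Proposition~\ref{RES} with $t=|\zeta_n|$,
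together with the obvious bound for $R(\zeta_n+|\zeta_n|)$ from $\HH^{-1}$ to
$\HH^1$, shows that $\|T_n(\omega)\|_{6/5\to6}\le C$.

Fix $\phi\in C_c^\infty(\Omega_\infty)$. By Proposition~\ref{RES} with
$t=\eps/r_n$, replacing $r_n\zeta_n$ by $r_n\zeta_n+\eps$ changes
$T_n(\omega)\phi$ by at most $C_{\omega,\phi}\,\eps^\theta+o(1)$ in $L^6$. For
fixed $\eps>0$, the modified Dirichlet problems are uniformly coercive on
$H^1_0(\Omega_n)$, after multiplication by the conjugate of
$r_n\zeta_n+\eps$. Their solutions therefore converge strongly in $H^1$ to the
solution on $\Omega_\infty$. The latter is given by the kernel
$\e^{-(\eps+i\omega/c)|x-y|}/(4\pi c^2|x-y|)$, applied to the odd extension of
$\phi$ in the case of a half-space. Letting $\eps\to0$, we conclude that
\begin{equation}\label{LAP}
T_n(\omega)\phi\to T(\omega)\phi\quad\text{in }L^6,
\end{equation}
where $T(\omega)$ is the Fourier multiplier in time that defines $\G_0$.

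\emph{Step 4: proof of \eqref{OUT}.} The weight $\e^{-\sigma_nr_nt}$ is
monotone, and it tends to $1$ locally uniformly and also uniformly on
$(I_n-t_n)/r_n$. Thus $\tilde V_n=\e^{-\sigma_nr_nt}V_n^\#$ is bounded in
$L^\infty_tL^6_x$ and converges to $V$. Likewise,
$\tilde F_n=\e^{-\sigma_nr_nt}r_n^2F_n^\#$ is bounded in $L^{6/5}B(\R)$ and
converges to $F$ in the sense of distributions on $\R\times\Omega_\infty$.
Their Fourier transforms in time satisfy
$\widehat{\tilde V_n}=T_n\widehat{\tilde F_n}$.

For a compact set $K\not\ni0$ we have $\|\hat v\|_{L^2(K)}\le C_K|v|_B$. So
$\widehat{\tilde F_n}$ is bounded, and hence weakly convergent to $\hat F$, in
$L^2(K;L^{6/5})$. We test with $\psi(t)\phi(x)$, where
$\hat\psi\in C_c^\infty(\R\setminus\{0\})$, and move the symmetric operator
$T_n(\omega)$ onto $\phi$. By \eqref{LAP} and dominated convergence,
$V-\G_0F$ annihilates all such test functions. Being bounded in $L^6$, it is
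independent of time. As it solves the free wave equation, it is a harmonic
function in $L^6(\R^3)$, and it vanishes.

\emph{Step 5: conclusion.} For $t\in I$, take norms on $I\cap(-\infty,t)$. By
\eqref{OUT}, the H\"older inequality and Step~1,
$$\|U-L\|_{L^8}\le C\|U\|_{L^5_tL^{10}_x}^5
\le C\|U\|_{L^4_tL^{12}_x}^3\|U\|_{L^8}^2\le Q(E)\|U\|_{L^8}^2.$$
This gives the second inequality of the lemma. By continuity in $t$, it also
gives $\|U\|_{L^8}\le2\|L\|_{L^8}$ if $\|L\|_{L^8}$ lies below a threshold
depending only on $E$. Above the threshold, the third inequality follows from
the first.
\end{proof}

\subsection{Conclusion of the proof}
Let $\vartheta>0$ be small, depending on $E$. Given $t_0\in[0,T^*)$, let
$\ell$ be the linear solution issuing from $z(t_0)$. We call
$\tau\in(0,\vartheta]$ \emph{admissible} if
$$|P_N\ell(t,x)|\le\vartheta N^{1/2}\quad\text{for all }
t\in[t_0,t_0+\tau],\ x\in\Omega,\ N>\vartheta/\tau.$$
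For such a $\tau$, the frequencies $N\le\vartheta/\tau$ contribute at most
$CE(\vartheta/\tau)^{1/2}=:\Lambda/2$ to $|\ell|$, by \eqref{S2}. The other
frequencies contribute at most $Q(E)\vartheta^{1/12}$ to $\|\ell_*\|_{L^6}$,
by \eqref{S2} and Lemma~\ref{SUM}. We fix $\vartheta$ so that \eqref{LOC}
follows. Then $t_0+\tau<T^*$ and $\|u\|_{X([t_0,t_0+\tau])}\le Q(E)$.

By \eqref{S2}, $N^{-1/2}\|P_N\ell\|_{L^\infty}\to0$ as $N\to\infty$. Hence
small values of $\tau$ are admissible, and by continuity there is a largest
admissible value. If it is less than $\vartheta$, then
$|P_N\ell(t,x)|\ge\vartheta N^{1/2}$ for some $t\in[t_0,t_0+\tau]$,
$x\in\Omega$ and $N\ge\vartheta/\tau$.

Starting from $t_0=0$ and always taking the largest admissible length, we
obtain consecutive intervals $I_n\subset[0,T^*)$, with linear solutions
$\ell_n$. Since $|I_n|\to0$, for large $n$ there are $t_n\in I_n$,
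$x_n\in\Omega$ and $N_n=1/r_n\ge\vartheta/|I_n|$ such that
$$|P_{N_n}\ell_n(t_n,x_n)|\ge\vartheta N_n^{1/2}.$$
As $|\pt P_N\ell_n|\le CEN^{3/2}$, half of this lower bound persists on a
subinterval of $I_n$ of length $r_n/Q(E)$. At those times, by \eqref{KER} and
the $L^6$ bound, $\ell_n^\#$ has $L^1$ norm at least $1/Q(E)$ on the ball
$\{|x|\le Q(E)\}$. So every limit $L$ of $\ell_n^\#$ in this frame has $L^8$
norm at least $1/Q(E)$. By Lemma~\ref{PROF}, every limit $U$ of $u^\#$
satisfies
\begin{equation}\label{LOW}
\|U\|_{L^8}\ge c_1\quad\text{on the limit of the rescaled intervals }I_n,
\end{equation}
where $c_1>0$ depends only on $E$.

Now fix an integer $K$, and consider the intervals
$\mathcal I_n=I_{n+1}\cup\dots\cup I_{n+K}$, on which $u$ has $X$ norm at most
$KQ(E)$. Let $\tilde\ell_n$ be the linear solution issuing from the left
endpoint of $\mathcal I_n$. We have $K$ frames
$(t_{n+j},x_{n+j},r_{n+j})$, $1\le j\le K$. We pass to a subsequence along
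which all the limits of Lemma~\ref{PROF} exist and, for any two frames, the
quantity
$$\frac r{r'}+\frac{r'}r+\frac{|t-t'|+|x-x'|}r$$
either stays bounded or tends to infinity. In the first case we call the
frames equivalent, and we may assume that their relative position and scale
converge. Let $U^j$ and $L^j$ be the limits given by Lemma~\ref{PROF} for the
intervals $\mathcal I_n$ in the $j$th frame.

\emph{Each class contains at most $Q(E)$ frames.} The profiles $U^j$ of one
class are translates and dilates of a single function, whose $L^8$ norm is at
most $Q(E)$. By \eqref{LOW}, each frame of the class accounts for an amount
$c_1$ of this norm, and it does so on pairwise disjoint time intervals.

\emph{There are at most $Q(E)$ classes.} By \eqref{LOW} and Lemma~\ref{PROF},
$\|L^j\|_{L^8}\ge c_2$, where $c_2>0$ depends only on $E$. Let $t_\infty$ be
the limit of the intervals, and decompose
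$\tilde\ell_n=\tilde\ell_n^w+\J*m_{0,n}$ as in \eqref{DEC}. On $\mathcal I_n$
we have $\|m_{0,n}-m\|_1\le E\int_0^{|\mathcal I_n|}\mu$. Hence
$\J*m_{0,n}\to c^{-2}m(t_\infty)$ in $\HH^1$, uniformly on $\mathcal I_n$.
This term is invisible in every frame, so $L^j$ is also the limit of the
rescalings of $\tilde\ell_n^w$.

Pick one frame in each class, and a compact box on which $L^j$ has norm at
least $c_2/2$. In the original variables, two such boxes are eventually
disjoint, or else the ratio of their scales degenerates. Remove from each box
those of much smaller scale, whose relative measure tends to zero. The Fatou
lemma and \eqref{S2} then give
$$(\text{number of classes})\cdot(c_2/2)^8
\le\sup_n\|\tilde\ell_n^w\|_{L^8}^8\le CE^8.$$

Thus $K\le Q(E)$, with $Q$ independent of $K$. This is absurd for large $K$,
and so $T^*=\infty$.\qed

\section{Exponential Attractors: Proof of Theorem \ref{MAIN}}\label{SecEXP}

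\noindent
In this section $\mu$ is not a step function, and all distances are taken in
$\H$.

\subsection{Dissipativity}
Let $\St$ be the set of equilibria $(\phi,0,0)$, where $A\phi+f(\phi)=g$. It
is bounded, by \eqref{F2}. Suppose that $\phi_n\rightharpoonup\phi$ in $\HH^1$
and $A\phi_n+f(\phi_n)\to g$ in $\HH^{-1}$. By \eqref{F1} and the Vitali
theorem, $f(\phi_n)-\alpha\phi_n^5$ converges strongly in $L^{6/5}$. Testing
with $\phi_n-\phi$ and using the monotonicity of $\alpha s^5$, we get
$\phi_n\to\phi$ in $\HH^1$ and $(\phi,0,0)\in\St$. In particular, $\St$ is
compact. It is nonempty, as it contains the minimizers of $\mathcal E$.

\begin{lemma}\label{DISS}
For all $r,\eps>0$ there are $T,\nu>0$ with the following property. If $z$ is
a solution on $[t-T,t+T]$ with values in $\BB_\H(r)$ and
$\int_{t-T}^{t+T}\D\le\nu$, then $\dist(z(t),\St)\le\eps$.
\end{lemma}

\begin{proof}
Otherwise, there are bounded solutions $z_n$ on $[-n,n]$ with
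$\int_{-n}^n\D_n\to0$ and $\dist(z_n(0),\St)>\eps$. Consider the set of
$s\in\R$ such that
$$u_n-u_n(\cdot-s)\to0\quad\text{in }L^2_{\rm loc}(\R;\HH^1).$$
It is an additive group. After passing to a subsequence, it contains almost
every point of $\{\mu'<0\}$, which is a set of positive measure. By the
Steinhaus theorem, the group is all of $\R$.

Put $\phi_n=\int_0^1u_n(t)\d t$. By dominated convergence, $u_n-\phi_n\to0$ in
$L^2_{\rm loc}(\R;\HH^1)$. Also $\eta_n\to0$ in
$L^2_{\rm loc}(\R;L^2_\mu(\R^+;\HH^1))$, because the contribution of the
history before time $-n$ vanishes by \eqref{NEC}. Let $\psi\in C_c^\infty(\R)$.
Testing the equation with $\psi^2(u_n-\phi_n)$ shows that $\pt u_n\to0$ in
$L^2_{\rm loc}(\R;L^2)$. Averaging it against $\psi$ shows that
$A\phi_n+f(\phi_n)\to g$ in $\HH^{-1}$. Along a subsequence, $z_n(t_0)$ thus
converges to an equilibrium for some $t_0<0$. By continuous dependence so does
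$z_n(0)$, a contradiction.
\end{proof}

By \eqref{BND}, among sufficiently many disjoint windows of length $2T$ there
is one with dissipation at most $\nu$. So every trajectory starting in a given
bounded set comes within distance $1/2$ of $\St$ before a fixed time. By
\eqref{BND} again, $S(t)$ has a bounded absorbing set. In the case $f=g=0$ we
have $\St=\{0\}$, and we recover the theorem of Pata \cite{P2}:
\begin{equation}\label{EXP}
\|S_0(t)\|_{\H\to\H}\le C\e^{-\omega t}\quad\text{for some }\omega>0.
\end{equation}
From now on, $\omega>0$ is a generic rate. Combining \eqref{EXP} with
\eqref{S1}, we see that trajectories of \eqref{LIN} satisfy
\begin{equation}\label{DUH}
\|z(n)\|_\H\le C\e^{-\omega n}\|z_0\|_\H
+C\sum_{i=0}^{n-1}\e^{-\omega(n-i)}\|F\|_{Y([i,i+1])}.
\end{equation}

\subsection{The global attractor}
Let $\K\subset\H$ be compact. By Theorem~\ref{GWP}, the map
\begin{equation}\label{LIP}
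z_0\mapsto(u,z)\in X([0,1])\times C([0,1];\H)
\end{equation}
is bounded and Lipschitz on a neighborhood of $\K$. This yields a
quasi-stability estimate in the sense of Chueshov and Lasiecka \cite{CL}.

\begin{lemma}\label{QS}
There are $\eps,C,\omega>0$, depending on $\K$, such that any two solutions
staying within distance $\eps$ of $\K$ on $[0,T]$ satisfy
$$\|z_1(T)-z_2(T)\|_\H\le C\e^{-\omega T}\|z_1(0)-z_2(0)\|_\H
+C\sup_{[0,T]}\|u_1-u_2\|.$$
\end{lemma}

\begin{proof}
By \eqref{LIP} we may suppose that $T$ is an integer. Given $\nu>0$,
compactness and \eqref{LIP} provide $\Lambda$ and $\eps$ such that
$\rho_\Lambda(u_j)\le\nu$ on each $[i,i+1]$. By \eqref{N2}, \eqref{LIP} and
the Lipschitz continuity of $f_\Lambda$,
$$\|f(u_1)-f(u_2)\|_{Y([i,i+1])}\le C\nu^3\|z_1(i)-z_2(i)\|_\H
+C\Lambda^4\sup_{[0,T]}\|u_1-u_2\|,$$
where $C$ does not depend on $\nu$. For small $\nu$, the claim follows from
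\eqref{DUH} and the discrete Gronwall lemma.
\end{proof}

\begin{lemma}\label{GA}
The semigroup has a global attractor $\At$, which is bounded in $\W$.
\end{lemma}

\begin{proof}
We first prove asymptotic compactness. Let $y_n\in\H$ be bounded, let
$t_n\to\infty$, and put $z_n(t)=S(t_n+t)y_n$. Along a subsequence, $u_n$
converges in $C_{\rm loc}(\R;L^2)$, and the measures $\D_n(t)\d t$ converge
vaguely to a finite measure. Take $\eps$ from Lemma~\ref{QS} with $\K=\St$.
The limit measure has little mass near $-\infty$. Hence, by Lemma~\ref{DISS},
there is $T_0$ with the following property: for each $T>T_0$ and all large
$n$, the solution $z_n$ stays within $\eps$ of $\St$ on $[-T,-T_0]$.
Lemma~\ref{QS} gives
$$\limsup_{n,k\to\infty}\|z_n(-T_0)-z_k(-T_0)\|_\H\le C\e^{-\omega(T-T_0)}.$$
As $T$ is arbitrary, $z_n(-T_0)$ converges, and so does $z_n(0)$. Therefore
the global attractor $\At$ exists.

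Let $z$ be a complete trajectory in $\At$, so that $\eta^t(s)=u(t)-u(t-s)$ for
all $t$ and $s$. We apply Lemma~\ref{QS} with $\K=\At$ to $z$ and
$z(\cdot+h)$, and send the initial time to $-\infty$. This gives
$\|z(t+h)-z(t)\|_\H\le C|h|$. Thus $\|\pt u\|_1+\|\ptt u\|\le C$, uniformly on
$\At$.

For the spatial regularity we use the argument of Brezis and Kato \cite{BK}.
Set $V=f^\Lambda(u)/u$. The equation reads
$$u+\J*A^{-1}(Vu)=\J*A^{-1}(g-\ptt u-f_\Lambda(u)),$$
and the right-hand side is bounded in $L^\infty(\R;\HH^2)$. As $\At$ is
compact, $V$ is as small as we wish in $L^\infty(\R;L^{3/2})$ for large
$\Lambda$. Then $w\mapsto\J*A^{-1}(Vw)$ is a contraction on both
$L^\infty(\R;L^6)$ and $L^\infty(\R;L^{12})$, so $u$ is bounded in the latter
space. Hence $f(u)$ is bounded in $L^2$, and
$u=\J*A^{-1}(g-\ptt u-f(u))$ is bounded in $\HH^2$.
\end{proof}

By attraction, invariance and continuous dependence, $\At$ is Lyapunov stable.

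\subsection{A regular exponentially attracting set}

\begin{lemma}\label{SPLIT}
For every $r$ there are $r',\eps>0$ with the following property. Let $z$ be a
solution staying within distance $\eps$ of $\At$ for all $t\ge0$, and let
$y_0\in\BB_\W(r)$ satisfy $\|z(0)-y_0\|_\H\le\eps$. Then
$$\dist(z(t),\BB_\W(r'))\le C\e^{-\omega t}\|z(0)-y_0\|_\H.$$
\end{lemma}

\begin{proof}
Fix $\Lambda\ge1$ such that the first components of the points of $\At$ are
bounded by $\Lambda/4$ in $L^\infty$. Let $y$, with first component $v$, be
the trajectory of \eqref{LIN} with data $y_0$ and force $g-f_\Lambda(u)$. The
function $f_\Lambda(u)$ is bounded in $\HH^1$. Applying \eqref{EXP} to
$A^{1/2}(v-A^{-1}g)$, we find that $y$ is bounded in $\H^1$. Since its history
variable is $v(t)-v(t-s)$, it follows that $\|y(t)\|_\W\le r'$, with $r'$
independent of $\eps$.

The difference $z-y$, with first component $w=u-v$, is driven by
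$-f^\Lambda(u)$. Comparing $z$ with trajectories in $\At$ by means of
\eqref{LIP}, we get $\rho_\Lambda(u)\le C\eps$ on each $[i,i+1]$. By
\eqref{N2}, \eqref{DUH} and \eqref{S1}, $\|z(t)-y(t)\|_\H\le C\eps$ for all
$t$. Thus $y$ is within $C\eps$ of $\At$, and the Agmon inequality gives
$|v|\le\Lambda/2$ if $\eps$ is small in terms of $r'$. Consequently
$\rho_\Lambda(u)\le\|w\|_{X([i,i+1])}$, and \eqref{N2} improves to
$$\|f^\Lambda(u)\|_{Y([i,i+1])}\le C\eps^2\|w\|_{X([i,i+1])}.$$
For small $\eps$, \eqref{S1} now gives
$\|w\|_{X([i,i+1])}\le C\|z(i)-y(i)\|_\H$. By \eqref{DUH} and the discrete
Gronwall lemma, $\|z(t)-y(t)\|_\H\le C\e^{-\omega t}\|z(0)-y_0\|_\H$.
\end{proof}

Let $\At\subset\BB_\W(r_0)$. Lemma~\ref{SPLIT} provides $r_1=r_0'$ and
$r_2=r_1'$. Choose $\eps$ small enough for both applications of that lemma,
and for \eqref{LIP} and Lemma~\ref{QS} with $\K=\At$. The set
$$\BB=\big\{y:\ \|S(t)y\|_\W\le r_2\text{ and }\dist(S(t)y,\At)\le\eps
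\text{ for all }t\ge0\big\}$$
is compact and positively invariant. By Lyapunov stability and
Lemma~\ref{SPLIT} with $y_0=z(0)$, it contains all points of $\BB_\W(r_1)$
that lie within some distance $\eps'>0$ of $\At$.

After a time $t_r$, the trajectories starting in $\BB_\H(r)$ stay in a
prescribed small neighborhood of $\At$. We apply Lemma~\ref{SPLIT} from time
$t_r$, with $y_0\in\At$. If the neighborhood is small enough, the nearest
points of $\BB_\W(r_1)$ lie within $\eps'$ of $\At$, and hence in $\BB$.
Therefore
\begin{equation}\label{ATT}
\dist(S(t_r+t)z_0,\BB)\le C\e^{-\omega t},\quad\forall z_0\in\BB_\H(r),
\end{equation}
with $C$ and $\omega$ independent of $r$.

\subsection{Conclusion of the proof}
By Lemma~\ref{QS}, for large $T$ and all $y_1,y_2\in\BB$,
$$\|S(T)y_1-S(T)y_2\|_\H\le\tfrac12\|y_1-y_2\|_\H+C\sup_{[0,T]}\|u_1-u_2\|.$$
The map $y\mapsto u$ is Lipschitz from $\BB$ to
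$C([0,T];\HH^1)\cap C^1([0,T];L^2)$, and the last term is a compact seminorm
on this space. For a self-map of a closed bounded set, these properties give a
compact set $\E_{\rm d}\subset\BB$ of finite fractal dimension, which is
positively invariant under $S(T)$ and attracts $\BB$ exponentially under its
iterates \cite[Theorem~3.2.1]{CHU}; see also \cite{CL,EMZ}.

As $\BB$ is bounded in $\W$, the equation shows that $\|\pt z\|_\H\le C$ for
trajectories in $\BB$. So $(t,y)\mapsto S(t)y$ is Lipschitz on
$[0,T]\times\BB$. Hence the set
$$\E=\bigcup_{0\le t\le T}S(t)\E_{\rm d}\subset\BB$$
is compact, positively invariant and of finite fractal dimension, and it
attracts $\BB$ exponentially.

Finally, we use the transitivity argument of \cite{FGMZ}. By \eqref{LIP},
trajectories that stay within $\eps$ of $\At$ separate at most like
$\e^{bt}$, for some $b>0$. Thus \eqref{ATT} gives, for $z_0\in\BB_\H(r)$,
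$$\dist(S(t_r+t_1+t_2)z_0,\E)\le C\e^{bt_2-\omega t_1}+C\e^{-\omega t_2}.$$
Taking $t_2=\omega t_1/(b+\omega)$, and using \eqref{BND} on $[0,t_r]$, we
obtain exponential attraction at a rate independent of $r$.\qed

\section{Step Functions: Proof of Theorem \ref{STEP}}\label{SecSTEP}

\noindent
Now $\mu=\sum\mu_n\one_{(0,s_n)}$, with $\sum\mu_n=\mu(0^+)<\infty$. The
function
$$\Gamma(\omega)=i\omega\int_0^\infty\mu(s)\e^{-i\omega s}\d s
=\sum_n\mu_n(1-\e^{-i\omega s_n})$$
is almost periodic and vanishes at zero, so it tends to zero along some
divergent sequence. By uniform continuity and the gap condition, there are
distinct eigenvalues $\xi_k^2\to\infty$ of $A$ with $\Gamma(c\xi_k)\to0$. Let
$e_k$ be corresponding normalized eigenfunctions, and let $(\phi,0,0)\in\St$.
The last paragraph of the proof of Lemma~\ref{GA} applies to a single
equilibrium, whatever the kernel, and gives $\phi\in L^\infty$. For $t\in\R$
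we set
$$\tilde u_k(t)=\phi+\xi_k^{-1}\cos(c\xi_kt)\,e_k.$$
The associated trajectories $\tilde z_k$ are bounded in $\H$. By \eqref{SS},
$\|e_k\|_{L^\infty}\le C\xi_k$ and $\|e_k\|_{L^6}\le C\xi_k^{1/2}$. Hence, for
each $T$, the functions $\tilde u_k$ are bounded in $L^\infty$ and in
$X([0,T])$. They solve \eqref{EQ} up to a force whose $L^2$ norm is at most
$$c^{-1}|\Gamma(c\xi_k)|+\|f(\tilde u_k)-f(\phi)\|
\le c^{-1}|\Gamma(c\xi_k)|+C\xi_k^{-1}\to0.$$
By Lemma~\ref{STAB}, $S(T)\tilde z_k(0)-\tilde z_k(T)\to0$ in $\H$. The
vectors $\tilde z_k(T)-(\phi,0,0)$ are mutually orthogonal and have norm at
least $1$. So the points $S(T)\tilde z_k(0)$ cannot all lie within distance
$1/2$ of a compact set. Since $T$ is arbitrary, no compact set attracts the
bounded set $\{\tilde z_k(0)\}$.\qed

\end{document}
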